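# A solvability criterion for Lane–Emden systems, and the initial traces of the parabolic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p\le q$ and $pq>1$, and let $G$ be the Green operator of an arbitrary sub-Markov semigroup. We prove that solvability of $u=u_0+Gv^p$, $v=v_0+Gu^q$ is equivalent, up to constants depending only on $p$ and $q$, to the pointwise inequality $G[(Gw^p)^q]\le Cw$ for $w=v_0+Gu_0^q$. No symmetry or kernel estimate is assumed. We then characterize the initial traces of $\partial_tu=D_1\Delta u+v^p$, $\partial_tv=D_2\Delta v+u^q$ in $\mathbb R^N$ by one capacity inequality, valid for all exponents and diffusion constants, locally and globally in time. We also remove the subcriticality restriction from the known capacity criterion for the elliptic system in $\mathbb R^N$.

## 1. Introduction

Throughout, $0<p\le q$ and $pq>1$, so $q>1$. Functions and measures are nonnegative, $Gw^p$ means $G(w^p)$, and $r'=r/(r-1)$. Consider
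$$
\partial_tu=D_1\Delta u+v^p,\quad \partial_tv=D_2\Delta v+u^q\quad\text{in }\mathbb R^N\times(0,T),\qquad (u,v)|_{t=0}=(\mu,\nu),\tag{P}
$$
where $\mu,\nu$ are Radon measures and $0<T\le\infty$. A solution is an a.e. finite pair satisfying the two Duhamel formulas a.e.

Fujishima and Ishige [9] proved that every solution of the system has a unique initial trace $(\mu,\nu)$ and solves (P) with these data. We determine which pairs occur.

### 1.1. Previous results

Put $\beta=2(q+1)/(pq-1)$. The paper [9] distinguishes six cases:

- (A): $\beta<N$;
- (B), (C): $\beta=N$, with $p<q$ and $p=q$ respectively;
- (D), (E), (F): $\beta>N$, with $q$ greater than, equal to, and less than $1+2/N$ respectively.

In each case it gives necessary conditions on the masses of balls. These are sharp for model point singularities [10]. Fujishima, Ishige and Kawakami [11] obtained sufficient conditions in Morrey and weak Zygmund type spaces. For general data, the necessary and sufficient conditions match only in case (F).

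The scalar equation $u=w+Gu^p$ is much better understood. Baras and Pierre [2] characterized its solvability by convex duality. Kalton and Verbitsky [14], for quasi-metric kernels, and Brezis and Cabré [5], for the Laplacian, showed that solvability is equivalent up to constants to $Gw^p\le Cw$. Grigor'yan and Verbitsky [12] extended this to kernels satisfying a domination principle. Capacity criteria for the scalar heat equation are due to Nguyen [16] and to Diebou and Phuc [6].

For elliptic systems, Bidaut-Véron and Yarur [4] gave conditions in terms of Green potentials in smooth bounded domains. Bidaut-Véron, Nguyen and Véron [3] found a necessary capacity condition and proved it sufficient when $p<N/(N-2)$. For volume-growth nonexistence criteria on graphs, see [13].

### 1.2. The general criterion

Let $(\Pi_t)_{t>0}$ be a jointly measurable semigroup of sub-Markov kernels on a measurable space $X$, and let $G=\int_0^\infty\Pi_t\,dt$. Functions are measurable with values in $[0,\infty]$. A function $w$ is *supermedian* if $\Pi_tw\le w$ for all $t$. Constants and potentials $Gf$ are supermedian, as are sums and minima of supermedian functions.

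Consider
$$
u=u_0+Gv^p,\qquad v=v_0+Gu^q.\tag{S}
$$
A *supersolution* satisfies (S) with $\ge$ in place of $=$. Monotone iteration produces a minimal solution, possibly infinite, which lies below every supersolution. Define
$$
\mathcal Nw=G[(Gw^p)^q],\qquad \rho=\sqrt{pq},\qquad C_*=\frac1{\rho-1}\Big(\frac{q+\rho}{\rho-1}\Big)^{q/\rho}.
$$

**Theorem A.** *Let $v_0$ be supermedian and put $w=v_0+Gu_0^q$.*

1. *If $(u,v)$ is a supersolution of (S), then $\mathcal Nw\le C_*w$ on $\{v<\infty\}$.*
2. *If $\mathcal Nw\le2^{-pq^2}w$, then the minimal solution satisfies $w\le v\le2^qw$.*
3. *If $(u,v)$ is a supersolution and $0<\theta<1$, then the minimal solution $(u_\theta,v_\theta)$ with data $(\theta u_0,\theta v_0)$ satisfies $\theta^qw\le v_\theta\le C(p,q,\theta)\,w$ on $\{v<\infty\}$.*

Part 2 is elementary, and inequalities of this form are already used to construct solutions in [3]. The new statements are parts 1 and 3. I know of no earlier proof of part 1 for all exponents, even for the Laplacian.

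The theorem applies to the Dirichlet heat semigroup of any open set or Riemannian manifold. There $u_0$ and $v_0$ may be arbitrary nonnegative superharmonic functions, so both interior and boundary measure data are allowed. It also applies to fractional Laplacians and to graphs. For the parabolic problem associated with any such semigroup $S(t)$ on a space $Y$, take
$$
X=Y\times(0,T),\qquad \Pi_\tau f(t)=1_{\{\tau<t\}}S(\tau)f(t-\tau),\qquad Gf(t)=\int_0^tS(t-s)f(s)\,ds.\tag{1}
$$

### 1.3. Initial traces

Set
$$
(a,r)=(q,pq)\ \text{ if }p<q,\qquad (a,r)=(0,p)\ \text{ if }p=q.
$$
In both cases $\beta=2(a+1)/(r-1)$. For Borel sets $E\subset\mathbb R^N$ define
$$
\mathcal E_T(\lambda)=\int_0^Tt^a\|e^{t\Delta}\lambda\|_r^r\,dt,\qquad
\operatorname{Cap}_T(E)=\sup_\lambda\,\mathcal E_T(\lambda)^{-1/(r-1)},
$$
where the supremum is over probability measures carried by $E$.

By Wolff's inequality [1, §4.5] and (6) below, $\operatorname{Cap}_1$ is comparable on compact sets to the Bessel capacity $C_{\beta/r',r'}$. When $\beta<N$, $\operatorname{Cap}_\infty$ is comparable to the corresponding Riesz capacity. The proofs do not use this identification.

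The size of the data on $E$ is measured by
$$
M_T(E)=\begin{cases}\displaystyle \nu(E)+\int_0^T\|e^{t\Delta}(\mu|_E)\|_q^q\,dt,&p<q,\\[2mm] \mu(E)+\nu(E),&p=q.\end{cases}
$$
Let $A_T$ be the least constant such that
$$
M_T(E)\le A_T\operatorname{Cap}_T(E)\quad\text{for all compact }E,
$$
with $A_T=\infty$ if there is none.

There is also a version that uses only the masses of cubes. Let $\mathcal D_T$ be the family of half-open dyadic cubes $Q$ whose side length satisfies $\ell(Q)^2<T$. All cubes below are dyadic. If $p<q$, put
$$
e(P)=\ell(P)^{2-N(q-1)}\mu(P)^q,\qquad m(Q)=\nu(Q)+\sum_{P\subset Q}e(P).
$$
If $p=q$, put $m=\mu+\nu$. Let
$$
\omega(P)=\ell(P)^{(\beta-N)(r-1)}=\ell(P)^{2a+2-N(r-1)},
$$
and let $K_T$ be the least constant such that
$$
\sum_{P\subset Q}\omega(P)m(P)^r\le K_T\,m(Q)\quad\text{for all }Q\in\mathcal D_T.\tag{2}
$$
We set $K_T=\infty$ if there is none, or if some $m(Q)$ is infinite.

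**Theorem B.** *There are $c,C>0$, depending only on $N,p,q,D_1,D_2$, such that for all $\mu,\nu$ and all $T\in(0,\infty]$,*
$$
A_T\le c\quad\Longrightarrow\quad\text{(P) has a solution on }(0,T)\quad\Longrightarrow\quad A_T\le C.
$$
*Moreover $cA_T^{r-1}\le K_T\le CA_T^{r-1}$.*

As in the scalar capacity criteria, the two constants differ. The following equivalences involve no such gap.

**Corollary 1.** *Some positive multiple of $(\mu,\nu)$ admits a solution on $(0,T)$ if and only if $A_T<\infty$. Every multiple admits a local solution if and only if $A_T\to0$ as $T\to0$.*

**Corollary 2.** *Let $\beta>N$. Then (P) has a local solution if and only if $\sup_xM_1(B(x,1))<\infty$. For nonzero data satisfying this condition, the maximal existence time is comparable to $\ell_*^2$, where $\ell_*$ is the largest $\ell\in2^{\mathbb Z}$ such that*
$$\ell^{\beta-N}\sup_{\ell(Q)=\ell}m(Q)\le1.$$

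**Corollary 3.** *In each of the cases (A)–(E) there are compactly supported data that satisfy all the necessary conditions of [9, Theorems 1.1 and 1.3] with $T=1$, although no positive multiple of them admits a local solution.*

### 1.4. The elliptic system

Let $N\ge3$ and $G=(-\Delta)^{-1}$ on $\mathbb R^N$. The system $-\Delta u=v^p+\mu$, $-\Delta v=u^q+\nu$ is understood as (S) with $u_0=G\mu$ and $v_0=G\nu$. Put $\alpha=2+2/p$ and $\sigma=\nu+(G\mu)^q\,dx$. By [3, Theorem A], solvability implies
$$
\sigma(E)\le A\,\dot C_{\alpha,(pq)'}(E)\quad\text{for all compact }E,\tag{3}
$$
with $A=A(N,p,q)$, where $\dot C$ denotes Riesz capacity. Nontrivial solutions require $\alpha(pq)'<N$. The converse, with small $A$, is proved in [3] for $p<N/(N-2)$. We prove it for all remaining exponents with $p<q$. The case $p=q$ reduces to the scalar equation by adding the two equations.

**Theorem C.** *Let $1<p<q$ and $\alpha(pq)'<N$. If (3) holds with $A\le c(N,p,q)$, then the elliptic system has an a.e. finite solution.*

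## 2. Proof of Theorem A

We compare a solution $(u,v)$ with the first iterate $(U,w)$, where $U=Gw^p$. The scalar argument bounds $u/U$, on average, by a power of $v/w$; this is Lemma 2.1. The new ingredient, Lemma 2.2, is a bound in the opposite direction with respect to the same measure. It rests on the convexity of
$$
(U,u,w)\mapsto U^{q+1+s}u^{-s}w^{-p},
$$
which holds exactly when $p\le q$. Since $pq>1$, the two ratios can then be eliminated.

To avoid regularity assumptions we discretize. For $\varepsilon>0$ let $\Pi=\varepsilon^{-1}\int_0^\infty e^{-t/\varepsilon}\Pi_t\,dt$. This kernel is sub-Markov, and $\Pi w\le w$ for supermedian $w$. The semigroup law gives
$$
\Pi^j=\int_0^\infty\frac{t^{j-1}e^{-t/\varepsilon}}{\varepsilon^j(j-1)!}\,\Pi_t\,dt,\qquad\text{so}\qquad \varepsilon\sum_{j\ge1}\Pi^j=G.
$$

The first lemma is a form of the scalar estimate in [5, 12].

**Lemma 2.1.** *Let $s>0$, let $w$ be supermedian, and put $v=w+Gg$ and $\Omega=\{w>0,\ v<\infty\}$. Then*
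$$
s\,G\big[1_\Omega\,(w/v)^{1+s}g\big]\le w.
$$

*Proof.* Replace $w$ by $\min(w,i)+1/i$ and $g$ by $\min(g,i)$. By Fatou's lemma as $i\to\infty$, it suffices to treat the case where $g$, $w$ and $1/w$ are bounded. Put
$$
v_n=w+\varepsilon\sum_{0\le j<n}\Pi^jg,\qquad z_n=w/v_n\le1,\qquad \Phi_n=wz_n^s,\qquad d=w-\Pi w\ge0.
$$
Since $w^{1+s}=\Phi_nv_n^s$ for every $n$, the weighted arithmetic–geometric mean inequality gives
$$
(1+s)\frac{w(y)}{w(x)}\le\frac{\Phi_{n-1}(y)}{\Phi_n(x)}+s\frac{v_{n-1}(y)}{v_n(x)}.
$$
Integrate against $\Pi(x,dy)$ and use $\Pi v_{n-1}=v_n-d-\varepsilon g$. This yields
$$
\Phi_n-\Pi\Phi_{n-1}\le\big[(1+s)z_n^s-sz_n^{1+s}\big]d-\varepsilon sz_n^{1+s}g\le d-\varepsilon b,
$$
where $b=s\,(w/(v+\varepsilon g))^{1+s}g$. Hence $\Psi_n=w-\Phi_n$ satisfies $0\le\Psi_n\le w$ and $\Psi_n\ge\Pi\Psi_{n-1}+\varepsilon b$. Iterating gives $w\ge Gb$. Now let $\varepsilon\to0$. ∎

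**Lemma 2.2.** *Let $s>0$, let $w$ be supermedian, and let $f\le\min(g,w^p)$. Put $U=Gf$, $u=Gg$ and $\Omega=\{0<w<\infty,\ U>0,\ u<\infty\}$. Then*
$$
s\,G\Big[1_\Omega\,U^q\Big(\frac Uu\Big)^{1+s}\frac g{w^p}\Big]\le(q+1+s)\,GU^q.
$$

*Proof.* Replace $w,f,g$ by $\min(w,i)+1/i$, $\min(f,i^p)$, $\min(g,i^p)$. By Fatou's lemma we may again assume that $g$, $w$ and $1/w$ are bounded. Put $k=q+1+s$ and
$$
y_n=\Big(\varepsilon\sum_{0\le j<n}\Pi^jf-\varepsilon\sup g\Big)_+,\qquad u_n=\varepsilon+\varepsilon\sum_{0\le j<n}\Pi^jg,\qquad \Phi_n=y_n^ku_n^{-s}w^{-p}.
$$
Each of these functions is bounded. Also $\Phi_0=0$ and $y_n\le\min(U,u_n)$.

We have $y_n^k=\Phi_n\,u_n^s\,w^p\,1^{q-p}$. The exponents $1,s,p,q-p$ are nonnegative and sum to $k$. At a point where $y_n>0$, the arithmetic–geometric mean inequality therefore gives, as before,
$$
k\frac{\Pi y_{n-1}}{y_n}\le\frac{\Pi\Phi_{n-1}}{\Phi_n}+s\frac{\Pi u_{n-1}}{u_n}+p\frac{\Pi w}{w}+(q-p)\Pi1.
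$$
At such a point,
$$
\Pi y_{n-1}\ge y_n-\varepsilon f,\qquad \Pi u_{n-1}\le u_n-\varepsilon g,\qquad \Pi w\le w,\qquad \Pi1\le1.
$$
Moreover $\Phi_nf/y_n=y_n^q(y_n/u_n)^sfw^{-p}\le U^q$. With $b_n=s\Phi_ng/u_n$ we obtain
$$
\Phi_n+\varepsilon b_n\le\Pi\Phi_{n-1}+\varepsilon kU^q.
$$
This also holds where $y_n=0$, since the left side vanishes there.

Apply $\Pi^j$ to this inequality with index $n+1-j$, and sum over $1\le j\le n$. The terms containing $\Phi$ telescope, so
$$
\varepsilon\sum_{j=1}^n\Pi^jb_{n+1-j}\le k\,GU^q.
$$
On $\Omega$,
$$
\lim_{n\to\infty}b_n=s\,(U+\varepsilon f-\varepsilon\sup g)_+^k\,(u+\varepsilon g+\varepsilon)^{-1-s}\,w^{-p}g.
$$
Apply Fatou's lemma first as $n\to\infty$ and then as $\varepsilon\to0$. ∎

**Proposition 2.3.** *If $w$ is supermedian and $v\ge w+\mathcal Nv$, then $\mathcal Nw\le C_*w$ on $\{v<\infty\}$.*

*Proof.* Passing to the minimal solution, we may assume $v=w+\mathcal Nv$. Then $v$ is supermedian. Put $u=Gv^p$ and $U=Gw^p$.

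Fix $x$ with $v(x)<\infty$ and consider the measure
$$\pi(dy)=U(y)^q\,G(x,dy).$$
Its total mass is $I=\mathcal Nw(x)\le v(x)<\infty$, and we may assume $I>0$.

For $\pi$-a.e. point we have $0<w\le v<\infty$ and $0<U\le u<\infty$. Finiteness follows from $\Pi_tv(x)\le v(x)$ and $Gu^q(x)\le v(x)$. Positivity follows because $w(y)=0$ implies $\Pi_tw(y)=0$ for all $t$, and hence $U(y)=0$.

Set $Z=(U/u)^\rho(v/w)^p$. Since $\rho^2=pq$,
$$Z^{-q/\rho}=(u/U)^q(w/v)^\rho.$$
Take $s=\rho-1$. Lemma 2.2 with $f=w^p$, $g=v^p$, and Lemma 2.1 with $g=u^q$, give respectively
$$
\int Z\,d\pi\le\frac{q+\rho}{\rho-1}\,I,\qquad \int Z^{-q/\rho}\,d\pi\le\frac{w(x)}{\rho-1}.
$$
By Jensen's inequality for $\pi/I$, the second integral is at least $I\,\big(\frac{q+\rho}{\rho-1}\big)^{-q/\rho}$. Hence $I\le C_*w(x)$. ∎

**Proof of Theorem A.**

*Part 1.* Since $q>1$, a supersolution satisfies $u^q\ge u_0^q+(Gv^p)^q$. Thus $v\ge w+\mathcal Nv$, and Proposition 2.3 applies.

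*Part 2.* Put $\bar v=2^qw$ and $\bar u=u_0+G\bar v^p$. Then
$$
v_0+G\bar u^q\le2^{q-1}\big(w+2^{pq^2}\mathcal Nw\big)\le\bar v,
$$
so $(\bar u,\bar v)$ is a supersolution.

*Part 3.* The lower bound is immediate. For the upper bound, take $(u,v)$ minimal, so that $v$ is supermedian. If $v(x)<\infty$, then $\Pi_t(x,\cdot)$ does not charge $\{v=\infty\}$. We may therefore restrict the semigroup to $\{v<\infty\}$ and assume $v$ finite.

If $z\le v$ is supermedian, then $\mathcal Nv\le v$ gives
$$v/2\ge(\tfrac12-2^{-pq})z+\mathcal N(v/2).$$
Proposition 2.3 and homogeneity now give a constant $C_1=C_1(p,q)$ such that, for all $b>0$,
$$
\mathcal Nz\le C_1b^{pq-1}z\quad\text{whenever $z$ is supermedian and }z\le bv.\tag{4}
$$

Write $V=v_\theta$. For every exponent $\kappa>0$ and every $\eta>0$ we have $(x+y)^\kappa\le C_{\kappa,\eta}x^\kappa+(1+\eta)y^\kappa$. Use this twice in the equation $V=\theta v_0+G(\theta u_0+GV^p)^q$, together with part 1. We find that for every $\eta>0$,
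$$
V\le Lw+z\quad\Longrightarrow\quad V\le L'w+(1+\eta)\mathcal Nz,\qquad L'=L'(L,\eta,p,q).\tag{5}
$$

Let $b_0=\max(\theta,\theta^{1/p})<1$. The pair $(b_0^pu,b_0v)$ is a supersolution for the data $(\theta u_0,\theta v_0)$, so $V\le b_0v$. Choose $\eta$ with $(1+\eta)b_0^{pq-1}<1$. For $b\le b_0$, applying (5) with $z=bv$ reduces the coefficient $b$ at least by this factor.

After a number of steps depending only on $p,q,\theta$, we reach $V\le Lw+bv$ with $C_1b^{pq-1}\le1/4$. The function $z=\min(V,bv)$ is supermedian and satisfies $V\le Lw+z$. By (4), and (5) with $\eta=1$, we get $V\le L'w+V/2$. Since $V$ is finite, $V\le2L'w$. ∎

## 3. Proof of Theorem B

Implicit constants depend only on $N$, the exponents and the diffusion constants. For $D>0$ let $S(t)=e^{tD\Delta}$, with kernel $\Gamma$, and let $G$ be as in (1). We write $S\lambda$ for the function $(x,t)\mapsto S(t)\lambda(x)$.

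The two heat kernels in (P) are $\gtrsim\Gamma$ if $D=\min D_i$, and $\lesssim\Gamma$ if $D=\max D_i$. Replacing a solution by the right sides of its Duhamel formulas, we may assume that these formulas hold everywhere.

For a cube $P$ of side $\ell$ and $1\le j\le7$, set
$$
J_j(P)=P\times\big(j\ell^2/8,\ (j+1)\ell^2/8\big).
$$
For fixed $j$ these sets are pairwise disjoint. Also, $\Gamma(x-y,t)\approx|P|^{-1}$ when $x,y\in P$ and $\ell^2/8\le t\le\ell^2$.

### 3.1. Two lemmas

**Lemma 3.1.** *Let $b>1$, $\ell\in2^{\mathbb Z}$ and $\ell^2\le t<4\ell^2$. For every measure $\lambda$,*
$$
(S(t)\lambda(x))^b\lesssim\sum_{\ell(P)=\ell}\ell^{-N(b-1)}\lambda(P)^b\inf_{z\in P}\Gamma(x-z,t).
$$
*Consequently, for $\kappa\ge0$,*
$$
\int_0^Tt^\kappa\|S(t)\lambda\|_b^b\,dt\approx\sum_{P\in\mathcal D_T}\ell(P)^{2\kappa+2-N(b-1)}\lambda(P)^b.\tag{6}
$$

*Proof.* Let $d_P=\operatorname{dist}(x,P)$ and fix $1<b_1<b$. For each $c>0$ we have $\sum_Pe^{-cd_P^2/t}\le C_c$. Hölder's inequality therefore gives
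$$
(S(t)\lambda(x))^b\lesssim\Big(\sum_P\frac{\lambda(P)}{|P|}e^{-d_P^2/4Dt}\Big)^b\lesssim\sum_P\Big(\frac{\lambda(P)}{|P|}\Big)^be^{-b_1d_P^2/4Dt}.
$$
For $z\in P$ we have $|x-z|^2\le b_1d_P^2+Ct$. Hence the last exponential is $\lesssim|P|\,\Gamma(x-z,t)$, which proves the first claim.

Integration gives the upper bound in (6). The lower bound follows from $S\lambda\gtrsim\lambda(P)/|P|$ on $J_1(P)$. ∎

In particular, $\mathcal E_T(\lambda)\approx\sum_{P\in\mathcal D_T}\omega(P)\lambda(P)^r$.

**Lemma 3.2.** *If $p<q$ and $W$ is supermedian for (1), then $\mathcal NW\lesssim G(t^qW^{pq})$.*

*Proof.* If $p\le1$, Jensen's inequality gives $S(t-s)W(s)^p\le W(t)^p$. Thus $GW^p\le tW^p$, which suffices.

Let $p>1$. Put $F=t^qW^{pq}$ and $\theta=q(p-1)/(pq-1)\in(0,1)$, so that $1/p=1-\theta+\theta/(pq)$. Hölder's inequality and $S(t-s)W(s)\le W(t)$ give
$$
S(t-s)W(s)^p\le t^{-1}(s/t)^{-\theta}F(t)^{(1-\theta)/q}\big(S(t-s)F(s)\big)^{\theta/q}.
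$$
The condition $p<q$ is equivalent to $\theta(q+1)<q$. We can therefore choose $\delta>0$ with $\theta(q+\delta)<q-\theta$. Then $\int_0^1\xi^{-\theta(q+\delta)/(q-\theta)}d\xi<\infty$, and Hölder's inequality in $s$ with exponent $q/\theta$ yields
$$
(GW^p)^q\lesssim F^{1-\theta}\tilde F^\theta\le F+\tilde F,\qquad \tilde F(t)=t^{-1-\delta}\int_0^ts^\delta S(t-s)F(s)\,ds.
$$
By the semigroup law and Fubini's theorem, $G\tilde F\le\delta^{-1}GF$. ∎

### 3.2. An a.e. finite supersolution forces $K_T\lesssim1$

Take $D=\min D_i$ and fix $Q\in\mathcal D_T$.

Suppose first that $p<q$. Put
$$
w=S(\nu|_Q)+Gf,\qquad f=\sum_{P\subset Q}\Big(\frac{\mu(P)}{|P|}\Big)^q1_{J_1(P)}\lesssim(S\mu)^q.
$$
The supersolution satisfies $v\ge c(w+\mathcal Nv)$. Proposition 2.3, applied to $c^{1/(pq-1)}v$ and a constant multiple of $w$, gives $\mathcal Nw\lesssim w<\infty$ a.e.

The integral of $f$ over $J_1(P)$ is $e(P)/8$. Hence, for every $P\subset Q$,
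$$
w\gtrsim\frac{m(P)}{|P|}\ \text{ on }J_3(P),\qquad Gw^p\gtrsim\ell(P)^2\Big(\frac{m(P)}{|P|}\Big)^p\ \text{ on }J_5(P).
$$
Summing over the disjoint sets $J_5(P)$, we find that on $J_7(Q)$,
$$
\mathcal Nw\gtrsim\frac1{|Q|}\sum_{P\subset Q}\omega(P)m(P)^r,\qquad\text{while}\qquad w\approx\frac{m(Q)}{|Q|}.
$$
Thus $m(Q)<\infty$, and (2) holds with a uniform constant.

If $p=q$, put $w=S((\mu+\nu)|_Q)$ and $z=u+v$. Then $z\ge c(w+Gz^p)$. Lemma 2.1 with $s=p-1$ and $g=z^p$ gives $Gw^p\lesssim w$. Use $w\gtrsim m(P)/|P|$ on $J_3(P)$ and evaluate on $J_7(Q)$ as above.

### 3.3. Small $K_T$ implies solvability

Take $D=\max D_i$, and let $c_P$ be the centre of $P$. For $0<t<T$ define
$$
\lambda_t=\nu+\sum_{\ell(P)^2\le t}e(P)\delta_{c_P}\ \text{ if }p<q,\qquad \lambda_t=\mu+\nu\ \text{ if }p=q.
$$
If $\ell(P)^2\le t$, then $\lambda_t(P)\ge m(P)$, with equality when $t<4\ell(P)^2$.

Put $W(t)=S(t)\lambda_t$. This function is supermedian because $\lambda_t$ increases with $t$. It is finite because (2) gives $m(P)^{r-1}\le K_T/\omega(P)$.

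Fix $(x,t)$ and write $\varphi(z)=\Gamma(x-z,t)$. By the semigroup law,
$$S(t-s)\Big[\inf_{z\in P}\Gamma(\cdot-z,s)\Big](x)\le\inf_P\varphi.$$
Applying Lemma 3.1 to $\lambda_s$ on each interval $\ell^2\le s<4\ell^2$, we get
$$
G(t^aW^r)(x,t)\lesssim\sum_{\ell(P)^2\le t}\omega(P)m(P)^r\inf_P\varphi
\le\int_0^\infty\sum_{\substack{\ell(P)^2\le t\\P\subset\{\varphi>\tau\}}}\omega(P)m(P)^r\,d\tau.
$$
Apply (2) to the maximal cubes in the inner sum. That sum is then at most $K_T\lambda_t(\{\varphi>\tau\})$. Therefore
$$
G(t^aW^r)\lesssim K_TW.\tag{7}
$$

If $p=q$, (7) shows that $(LW,LW)$ is a supersolution of (P) for a large fixed $L$ and small $K_T$.

Let $p<q$. The same use of Lemma 3.1 gives
$$G(S\mu)^q(x,t)\lesssim\sum_{\ell(P)^2\le t}e(P)\varphi(c_P),$$
so $S\nu+G(S\mu)^q\lesssim W$. By Lemma 3.2 and (7), $\mathcal NW\lesssim K_TW$.

Take $v=LW$ and define $u$ by the first Duhamel formula. The right side of the second formula is at most $C_2(1+L^{pq}K_T)W$. This is at most $v$ if $L=2C_2$ and $K_T\le L^{-pq}$. In particular $u$ is finite a.e.

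In both cases, monotone iteration below the supersolution gives a solution.

### 3.4. The bound $K_T\lesssim A_T^{r-1}$

This step adapts the classical passage from capacity conditions to testing conditions; compare [15].

Assume $0<A_T<\infty$, the other cases being trivial. By inner regularity, the inequality defining $A_T$ extends to bounded Borel sets. By (6), for finitely many disjoint $Q_i\in\mathcal D_T$,
$$
\sum_im(Q_i)\lesssim A_T\operatorname{Cap}_T\Big(\bigcup_iQ_i\Big).\tag{8}
$$
In particular each $m(Q)$ is finite.

Fix $Q\in\mathcal D_T$. Let $\mathcal F$ consist of $Q$ and its first $n$ generations of subcubes, and put
$$
\Sigma=\sum_{P\in\mathcal F}\omega(P)m(P)^r,\qquad g_R=\sum_{R\subset P\subset Q}\omega(P)m(P)^{r-1}\quad(R\in\mathcal F).
$$
Let $\mathcal F_\tau$ be the family of maximal cubes $R\in\mathcal F$ with $g_R>\tau$, and let $O_\tau$ be their union. A cube $R$ belongs to $\mathcal F_\tau$ for $\tau$ in an interval of length $\omega(R)m(R)^{r-1}$. Hence
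$$
\Sigma=\int_0^\infty\sum_{R\in\mathcal F_\tau}m(R)\,d\tau.
$$

If $\lambda$ is a probability measure on $O_\tau$, then
$$
\tau\le\sum_{P\in\mathcal F}\omega(P)m(P)^{r-1}\lambda(P)\lesssim\Sigma^{1/r'}\mathcal E_T(\lambda)^{1/r}.
$$
Thus $\operatorname{Cap}_T(O_\tau)\lesssim\Sigma\tau^{-r'}$. By (8), the integrand above is at most $CA_T\Sigma\tau^{-r'}$. It is also at most $m(Q)$, since $m$ is superadditive. For every $\tau_0>0$ we obtain
$$
\Sigma\le\tau_0m(Q)+CA_T\Sigma\,\tau_0^{-1/(r-1)}.
$$
Choose $\tau_0=(2CA_T)^{r-1}$, absorb the last term, and let $n\to\infty$.

### 3.5. Data carried by a compact set

We claim that if $\mu,\nu$ are carried by a compact set $E$ and $K_T<\infty$, then
$$
M_T(E)\lesssim K_T^{1/(r-1)}\operatorname{Cap}_T(E).\tag{9}
$$
If $p=q$, summing (2) gives $\mathcal E_T(\mu+\nu)\lesssim K_TM_T(E)$, and (9) follows from the definition of capacity.

Let $p<q$. This is equivalent to $\beta>2/(q-1)$. By (6),
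$$M:=\nu(E)+\sum_{P\in\mathcal D_T}e(P)\approx M_T(E).$$
We first check that $M$ is finite.

- If $T<\infty$, then $M$ is a finite sum of numbers $m(Q)$.
- If $T=\infty$ and $\beta\le N$, then $2-N(q-1)<0$, so the large cubes contribute a convergent geometric series.
- If $T=\infty$ and $\beta>N$, the bound $m(Q)^{r-1}\le K_T/\omega(Q)$ along increasing cubes forces $m\equiv0$.

Summing (2) over the cubes of one generation, and taking the supremum over generations, gives
$$
\sum_{P\in\mathcal D_T}\omega(P)m(P)^r\le K_TM.\tag{10}
$$
We construct a measure $\lambda$ on $E$ with mass comparable to $M$ and energy $\lesssim K_TM$. By the definition of capacity, this proves (9).

Fix $\gamma$ with $2/(q-1)<\gamma<\beta$, and let $\delta=\gamma(q-1)-2>0$. Put
$$
d(P)=\ell(P)^{\gamma-N}\mu(P),\qquad h(P)=\ell(P)^{-\delta}d(P)^{q-1},
$$
so that $e(P)=h(P)\mu(P)$. Define
$$
E_P=\{x\in P:\ d(R)\le d(P)\text{ whenever }x\in R\subset P\},\qquad \lambda=\nu+\sum_{P\in\mathcal D_T}h(P)\,\mu|_{E_P}.
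$$

*Mass.* Since $M<\infty$, for $\mu$-a.e. $x$ the sum $\sum_{P\ni x}h(P)$ over $\mathcal D_T$ is finite. For such $x$, $d(P)\to0$ as $P$ shrinks to $x$. Given $P\ni x$, we can therefore choose a cube $P^*$ maximizing $d$ among the cubes $R$ with $x\in R\subset P$. Then
$$x\in E_{P^*},\qquad h(P)\le(\ell(P^*)/\ell(P))^\delta\, h(P^*).$$
It follows that
$$
\sum_{P\ni x}h(P)\le\frac1{1-2^{-\delta}}\sum_Ph(P)1_{E_P}(x).
$$
Integrating against $\mu$ gives $\lambda(E)\approx M$.

*Energy.* Let $R^j$ be the $j$-th ancestor of $R$. Put $\lambda_j(R)=h(R^j)\mu(R\cap E_{R^j})$ if $R^j\in\mathcal D_T$, and $\lambda_j(R)=0$ otherwise. Then
$$\lambda(R)\le m(R)+\sum_{j\ge1}\lambda_j(R).$$
If $\lambda_j(R)>0$, then $d(R)\le d(R^j)$, and so $\lambda_j(R)\le2^{-j(N-\gamma)}e(R^j)$. Also $\sum_{R:\,R^j=P}\lambda_j(R)\le e(P)\le m(P)$. Therefore
$$
\sum_R\omega(R)\lambda_j(R)^r\le2^{-j(\beta-\gamma)(r-1)}\sum_{P\in\mathcal D_T}\omega(P)m(P)^r.
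$$
Minkowski's inequality, (6) and (10) give $\mathcal E_T(\lambda)\lesssim K_TM$. This proves (9).

### 3.6. Conclusion

If $A_T$ is small, then $K_T$ is small by §3.4, and (P) is solvable by §3.3.

Conversely, a solution of (P) is a supersolution for the data $(\mu|_E,\nu|_E)$, for every compact $E$. Applying §3.2 and (9) to these data gives $M_T(E)\lesssim\operatorname{Cap}_T(E)$. Thus $A_T\le C$.

It remains to prove $A_T^{r-1}\lesssim K_T$. Replace the data by $(L^{1/q}\mu,L\nu)$ if $p<q$, and by $(L\mu,L\nu)$ if $p=q$. Then
$$
A_T\mapsto LA_T,\qquad K_T\mapsto L^{r-1}K_T.\tag{11}
$$
We have shown that small $K_T$ implies solvability, and hence $A_T\le C$. By (11), this is the required bound. ∎

## 4. Proofs of the corollaries

**Corollary 1.** Solvability is preserved when the data decrease, and $K_T$ is nondecreasing in $T$. Both statements now follow from Theorem B and (11). ∎

**Corollary 2.** Let $\phi(\ell)=\ell^{\beta-N}\sup_{\ell(Q)=\ell}m(Q)$. Monotonicity of $m$, and comparison of a cube with its children, give
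$$
2^{\beta-N}\phi(\ell)\le\phi(2\ell)\lesssim\phi(\ell).
$$
In each generation of subcubes of $Q$ we have $\sum m(P)^r\le m(Q)^r$, while $\omega$ decays geometrically with the generation. So the left side of (2) is comparable to $\omega(Q)m(Q)^r$.

For finite $T$ it follows that $K_T\approx\phi(L)^{r-1}$, where $L\approx\sqrt T$ is the largest side length in $\mathcal D_T$. By (6), $\phi$ is finite exactly when $\sup_xM_1(B(x,1))<\infty$. Both assertions follow from Theorem B and the geometric growth of $\phi$. ∎

**Corollary 3.** Given $0\le d<N$ and $\theta>0$, put
$$n_k=2^{\lfloor kd+\theta\log_2(1+k/k_0)\rfloor}\approx2^{kd}(k+1)^\theta,$$
with $k_0$ so large that $n_k/n_{k-1}\le2^N$. Let $\xi_k$ be independent, each uniformly distributed on a subset of $\{0,1\}^N$ that contains $0$ and has $n_k/n_{k-1}$ elements.

The law $\lambda$ of $\sum_{k\ge1}2^{-k}\xi_k$ gives mass $1/n_k$ to each of $n_k$ cubes of side $2^{-k}$. Hence
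$$
\lambda(B(x,\tau))\lesssim\tau^d\,[\log(e+1/\tau)]^{-\theta},\qquad0<\tau\le1.\tag{12}
$$

In cases (A)–(C), take $d=N-\beta$, $\theta=1/(r-1)$ and $(\mu,\nu)=(0,\varepsilon\lambda)$. For small $\varepsilon$, (12) gives the conditions of [9]. If $\lambda(Q)>0$, the cubes of side $2^{-k}$ contribute at least $c(Q,\varepsilon)/k$ to the left side of (2) for all large $k$. Thus $K_T=\infty$ for every $T$ and $\varepsilon$.

In cases (D) and (E), take $d=N-2/(q-1)$, $\theta=1/(q-1)$ and $(\mu,\nu)=(\varepsilon\lambda,0)$. The conditions of [9] require uniform bounds on
$$
\tau^{\frac{2(p+1)}{pq-1}-N}\mu(B(x,\tau))\qquad\text{and}\qquad\int_0^1\tau^{N+1-Nq}\mu(B(x,\tau))^q\,d\tau.
$$
The first is $\lesssim\varepsilon$ because $\frac{p+1}{pq-1}\ge\frac1{q-1}$. The second is
$$\lesssim\varepsilon^q\int_0^1\tau^{d-1}[\log(e+1/\tau)]^{-q'}d\tau\lesssim\varepsilon^q.$$
However, if $\lambda(Q)>0$, the cubes of side $2^{-k}$ contribute at least $c(Q,\varepsilon)/k$ to $m(Q)$. So again $K_T=\infty$. ∎

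## 5. Proof of Theorem C

Here $r=pq$, $S(t)=e^{t\Delta}$ and $G=\int_0^\infty S(t)\,dt$. Let $I_\gamma$ denote the Riesz potential. We use two classical facts.

First, Wolff's inequality [1, §4.5], combined with (6), states that for $b>1$, $\gamma\ge2$, $\gamma b'<N$ and every measure $\lambda$,
$$
\|I_\gamma\lambda\|_b^b\approx\int_0^\infty\big(t^{\gamma/2}\|S(t)\lambda\|_b\big)^b\,\frac{dt}t.\tag{13}
$$
We use it for $(\gamma,b)=(\alpha,r)$ and $(2,q)$. The second choice is admissible because $2q'<\beta+2=\alpha r'<N$.

Second, (3) with $A=1$ implies, for every ball $B$ of radius $R$,
$$
\sigma(B)\lesssim R^{N-\alpha r'},\qquad\|I_\alpha(\sigma|_B)\|_r^r\lesssim\sigma(B);\tag{14}
$$
see [1, §7.2] and [15].

By homogeneity and Theorem A(2), it suffices to deduce from (14) that $w=G\sigma$ satisfies $\mathcal Nw\lesssim w$. Note that $w$ is finite a.e., by the first bound in (14).

**Step 1. For every measure $\lambda$,**
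$$
\|G(G\lambda)^p\|_q^q\lesssim\|I_\alpha\lambda\|_r^r.\tag{15}
$$
Put
$$F(t)=t^{\alpha/2}\|S(t)\lambda\|_r,\qquad H(t,s)=\big\|\big(S(t)[(S(s)\lambda)^p]\big)^{1/p}\big\|_r.$$
Since $S(t)$ is a contraction on $L^q$, we have $H(t,s)\le\|S(s)\lambda\|_r$. With $\theta=q(p-1)/(r-1)$, Hölder's inequality gives $(S(t)f^p)^{1/p}\le(S(t)f)^{1-\theta}(S(t)f^r)^{\theta/r}$. Hence also
$$H(t,s)\le\|S(t)\lambda\|_r^{1-\theta}\|S(s)\lambda\|_r^\theta.$$
Use the first bound for $s>t$ and the second for $s<t$. Minkowski's inequality gives
$$
\begin{aligned}
\big(t\|S(t)(G\lambda)^p\|_q\big)^{1/p}&\le t^{1/p}\int_0^\infty H(t,s)\,ds\\
&\le\int_t^\infty\Big(\frac ts\Big)^{1/p}F(s)\frac{ds}s+\int_0^t\Big(\frac st\Big)^{1-\alpha\theta/2}\big(F(t)+F(s)\big)\frac{ds}s.
\end{aligned}
$$
The inequality $\alpha\theta/2<1$ is equivalent to $p<q$. Young's inequality in $L^r(dt/t)$, together with (13), now proves (15).

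**Step 2. Localization.** This step follows the scheme of [3]. Fix $x$, write $B_R=B(x,R)$, and put
$$
\tau(R)=\int_R^\infty s^{2-N}\sigma(B_s)\frac{ds}s,\qquad g(R)=\big(R^{-N}\sigma(B_{2R})\big)^{1/q}+R^2\tau(R)^p.
$$
On $B_R$ we have $w\le G(\sigma|_{B_{2R}})+C\tau(R)$. By (14) and (15),
$$
\|G(w^p1_{B_R})\|_{L^q(B_R)}\lesssim R^{N/q}g(R).
$$
The Green kernel is $\gtrsim R^{2-N}$ on $B_R\times B_R$, so this also gives $R^{2-N}\int_{B_R}w^p\lesssim g(R)$. Consequently, on $B_{R/2}$,
$$Gw^p\le G(w^p1_{B_R})+C\int_R^\infty g(s)\,\frac{ds}s.$$
Using Hardy's inequality twice, first for $g$ and then for $\tau$, we obtain
$$
\begin{aligned}
\mathcal Nw(x)&\approx\int_0^\infty R^{1-N}\int_{B_{R/2}}(Gw^p)^q\,dy\,dR\lesssim\int_0^\infty R\,g(R)^q\,dR\\
&\lesssim w(x)+\int_0^\infty R^{1+2q}\big(R^{2-N}\sigma(B_R)\big)^r\,dR.
\end{aligned}
$$
By (14), $(R^{2-N}\sigma(B_R))^{r-1}\lesssim R^{-2-2q}$. The last integral is therefore $\lesssim\int_0^\infty R^{1-N}\sigma(B_R)\,dR\approx w(x)$. ∎

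**Remark.** For $T=\infty$ and $\beta\ge N$, (6) shows that every nonzero measure has infinite energy, so $\operatorname{Cap}_\infty\equiv0$. Theorem B therefore contains the Fujita-type nonexistence theorem of Escobedo and Herrero [7] and its extension to $D_1\ne D_2$ [8].
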